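\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thmglobal}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dist}{\mathrm{dist}}

\title[Periodic type skew-products with values in an arbitrary group]{Ergodic measures for periodic type skew-products over Interval Exchange Transformations with values in an arbitrary group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tumarkin proved that the ergodic invariant Radon measures of a periodic type $\Z^m$-skew-product over an interval exchange transformation are the Maharam measures. We replace $\Z^m$ by an arbitrary finitely generated group $G$. Under a transitivity condition, which is automatic for abelian $G$, we show that the ergodic measures correspond to the minimal positive eigenfunctions of an explicit operator. For virtually nilpotent $G$ they are the Maharam measures of a finite index subgroup. We also prove a converse. If $G$ is not of intermediate growth, or has first Betti number at most one, then all ergodic measures are Maharam if and only if $G$ is finite-by-nilpotent. Every finitely generated group carries skew-products to which the classification applies.
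\end{abstract}

\maketitle

\section{Introduction}

The linear flow on a regular cover of a compact translation surface has a Poincar\'e map of the form
\[
T_\phi:K\times G\to K\times G,\qquad T_\phi(x,a)=(Tx,\,a\,\phi(x)).
\]
Here $T:K\to K$ is an interval exchange transformation (IET), $G$ is the deck group, and $\phi$ is constant on each exchanged interval. We assume throughout that the values of $\phi$ generate $G$. The problem is to find the ergodic invariant \textbf{Radon measures} of $T_\phi$, that is, the non-zero ergodic invariant Borel measures which are finite on compact sets. For brevity we call them the \textbf{ergodic measures}.

The deck transformations $g(x,a)=(x,ga)$ commute with $T_\phi$. Let $G_0\le G$ have finite index and let $\psi\in\Hom(G_0,\R)$. An invariant Radon measure $\mu$ is a \textbf{Maharam measure for $(G_0,\psi)$} if
\begin{equation}\label{eqn:maharam}
\mu(gE)=e^{\psi(g)}\mu(E)\qquad\text{for all $g\in G_0$ and all Borel sets $E$.}
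\end{equation}
We call $\mu$ \textbf{virtually Maharam} if this holds for some pair $(G_0,\psi)$, and \textbf{Maharam} if it holds with $G_0=G$. The latter is the usual notion. It says that $d\mu(x,a)=e^{\psi(a)}d\nu(x)\,da$, where $d\nu\circ T/d\nu=e^{-\psi\circ\phi}$.

\subsection{Known results}
\begin{enumerate}
\item Aaronson, Nakada, Sarig and Solomyak \cite{ANSS} showed that the ergodic measures are the Maharam measures for certain skew-products over rotations and over adic maps. Their results were applied to surfaces by Pollicott and Sharp \cite{PS} and by Hooper, Hubert and Weiss \cite{HHW}. In these papers the group is abelian.

\item Tumarkin \cite[Theorem 1]{Tum} obtained the same classification for all $\Z^m$-skew-products of periodic type, meaning periodic under Rauzy--Veech renormalisation. This is the theorem that we extend. These Maharam measures are studied further in \cite{ACRT}. Without periodicity even Lebesgue measure may fail to be ergodic, by work of Fr\k{a}czek and Ulcigrai \cite{FU}.

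\item The closest work on non-abelian covers is due to Hooper \cite{Hooper}. He considers surfaces obtained from an infinite graph by Thurston's construction, and directions renormalised by the two multi-twists of that construction. He describes the ergodic measures by the extremal positive eigenfunctions of the graph, and shows that they are Maharam when the deck group is nilpotent. His directions need not be periodic, but the surface must have this special form.

\item For horocycle flows on regular covers of hyperbolic surfaces, Ledrappier and Sarig \cite{LS} matched ergodic measures with minimal positive eigenfunctions of the Laplacian. Theorem \ref{thm:main} is modelled on their result and on Hooper's.
\end{enumerate}

We also draw on the theory of positive harmonic functions. On nilpotent groups the minimal ones are multiplicative, by Margulis \cite{Margulis}; see \cite{LP,Richter} for manifolds and graphs. On groups of exponential growth there are non-constant ones, by Amir and Kozma \cite{AK}; see also \cite{BE,Polymerakis}.

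\subsection{Our results}
We treat any IET of periodic type and any group. Since $G$ need not be abelian, we only ask that the cocycle return to itself up to conjugation (Definition \ref{def:periodic}).

The floors $J(p)$ of the Rauzy--Veech towers are indexed by the paths $p$ in a finite graph with vertices $1,\dots,d$. Each edge $e$ has a source $s(e)$, a target $t(e)$ and an explicit label $f(e)\in G$. The label $f(p)$ of a path is the product of the labels of its edges. On functions on $V=\{1,\dots,d\}\times G$ define
\begin{equation}\label{eqn:M}
(Mh)(i,a)=\sum_{e:\,s(e)=i}h\big(t(e),\,a f(e)\big).
\end{equation}
A positive function with $Mh=\lambda h$ is \textbf{minimal} if every solution $0\le u\le h$ of $Mu=\lambda u$ is a multiple of $h$.

We call $T_\phi$ \textbf{transitive} if the graph underlying $M$ is strongly connected modulo the centre $Z(G)$ (Definition \ref{def:transitive}). This always holds when $G/Z(G)$ is a torsion group, and so for every abelian $G$. For a transitive skew-product we choose the period and the labels as in Proposition \ref{prop:normalise}.

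\begin{thmglobal}\label{thm:main}
Let $T_\phi$ be a transitive skew-product of periodic type with values in any finitely generated group $G$. For each positive function $h$ with $Mh=\lambda h$, the formula
\[
\mu_h\big(J(p)\times\{a\}\big)=\lambda^{-|p|}\,h\big(t(p),\,af(p)\big)
\]
defines a non-atomic invariant Radon measure. The map $h\mapsto\mu_h$ is a bijection from the minimal positive eigenfunctions of $M$ onto the ergodic measures of $T_\phi$.

If $G$ is infinite, the eigenvalues that occur form the half-line $[\rho,\infty)$, where $\rho=\limsup_n M^n(v,v)^{1/n}$ for any $v\in V$.
\end{thmglobal}

A group is \textbf{finite-by-nilpotent} if it has a finite normal subgroup with nilpotent quotient. The next theorem applies to every virtually nilpotent group. Its case $G=G_0=\Z^m$ is Tumarkin's theorem.

\begin{thmglobal}\label{thm:nilpotent}
In the setting of Theorem \ref{thm:main}, let $G_0$ be a finite-by-nilpotent subgroup of finite index in $G$. Then:
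\begin{enumerate}[(I)]
\item For each $\psi\in\Hom(G_0,\R)$ there is, up to scale, exactly one Maharam measure $\mu_\psi$ for $(G_0,\psi)$. It has no atoms.
\item Every $\mu_\psi$ is ergodic.
\item Every ergodic measure is a multiple of some $\mu_\psi$.
\end{enumerate}
\end{thmglobal}

We then ask for which groups such a classification can hold. Write $b_1(G)=\dim\Hom(G,\R)$.

\begin{thmglobal}\label{thm:converse}
In the setting of Theorem \ref{thm:main}, suppose first that $G$ is not of intermediate growth. Then:
\begin{enumerate}[(a)]
\item All ergodic measures are Maharam if and only if $G$ is finite-by-nilpotent.
\item All ergodic measures are virtually Maharam if and only if $G$ is virtually nilpotent.
\end{enumerate}
Statement (a) also holds for $G$ of intermediate growth if $b_1(G)\le1$, or if $G$ has an infinite quotient with finite abelianisation.
\end{thmglobal}

Thus (a) holds for all linear groups, elementary amenable groups, hyperbolic groups and torsion groups. For example, for the Grigorchuk group the only Maharam measure is Lebesgue measure, but there is a continuum of pairwise non-proportional ergodic measures. For a non-elementary hyperbolic group each $\lambda>\rho$ gives one ergodic measure for each point of the boundary $\partial G$ (Corollary \ref{cor:hyperbolic}). The hypotheses can be met for every group.

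\begin{thmglobal}\label{thm:examples}
Every finitely generated group is the group of some transitive skew-product of periodic type.
\end{thmglobal}

Two questions are left open. First, we do not prove Theorem \ref{thm:converse}(a) for all groups. A counterexample would have intermediate growth and $b_1\ge2$, and all its infinite quotients would map onto $\Z$. We do not know whether a group with these properties exists. Second, we do not treat non-transitive skew-products. For random walks on the Heisenberg group the analogous hypothesis cannot be dropped from Margulis' theorem, as Benoist has shown \cite{Benoist}.

\subsection{Structure of the paper}
Section \ref{sec:idea} outlines the argument and Section \ref{sec:background} fixes notation. Section \ref{sec:symb} turns invariant measures into solutions of a recurrence on $V$. Theorems \ref{thm:main}, \ref{thm:nilpotent} and \ref{thm:converse} are proved in Sections \ref{sec:eigen}, \ref{sec:nilpotent} and \ref{sec:converse} respectively. Theorem \ref{thm:examples} is proved in Appendix \ref{app:examples}.

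\section{Idea of the proofs}\label{sec:idea}

The proof in \cite{Tum} rests on the abelian theorem of \cite{ANSS}, which we do not use. We work instead with the operator $M$, a non-commutative form of the level-counting cocycle of \cite{Tum}. An invariant measure is determined by the masses $h_k$ of the bases of the towers of level $k$, and these satisfy $h_k=Mh_{k+1}$.

The key step is to arrange that every vertex has a loop with trivial label. This is done by lengthening the period and multiplying the labels by a central element. Then $h_{k+1}\le h_k$, so renormalising an invariant measure gives an invariant measure below it. For an ergodic measure the two must be proportional, and $h_0$ is an eigenfunction. This use of loops is classical for space-time harmonic functions; see \cite{LampertiSnell,VM}.

It remains to decide when all minimal eigenfunctions are multiplicative. For nilpotent groups we use Margulis' argument. For the converse we look at two ends of the spectrum. At the least eigenvalue of a Maharam measure we adapt the argument of Amir and Kozma. At large eigenvalues we construct eigenfunctions that are invariant under a given subgroup of infinite index.

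\section{Background and definitions}\label{sec:background}

\subsection{Towers}
Let $F$ be an IET of $[0,1)$ on $d\ge2$ intervals which satisfies Keane's condition and is fixed by $N$ steps of Rauzy--Veech renormalisation. As in \cite[\S3]{Tum} we double the points on the singular orbits. This gives a minimal homeomorphism $T$ of a Cantor set $K$, and the exchanged intervals become clopen sets $K_1,\dots,K_d$.

Let $J^{(k)}=\bigsqcup_j J^{(k)}_j$ be the domain after $kN$ steps of induction, and let $T_k$ be the first return map to $J^{(k)}$. Then $T_k$ is a rescaled copy of $T$, with $J^{(k)}_j$ corresponding to $K_j$. The clopen sets $J^{(k)}$ decrease to $\{0\}$.

An \textbf{edge} is a pair $e=(j,l)$, where $l\ge0$ is less than the return time of $J^{(1)}_j$ to $J^{(1)}$. We put $t(e)=j$, and $s(e)=i$ if $T^lJ^{(1)}_j\subset K_i$. We always take $N$ so large that the Rauzy--Veech matrix is positive. This means that there is an edge from $i$ to $j$ for all $i,j$.

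A \textbf{path} of length $|p|=k$ is a sequence $p=(e_1,\dots,e_k)$ of edges $e_n=(j_n,l_n)$ with $t(e_n)=s(e_{n+1})$. We put $s(p)=s(e_1)$, $t(p)=t(e_k)$ and
\[
J(p)=T^{l_1}T_1^{l_2}\cdots T_{k-1}^{l_k}\,J^{(k)}_{t(p)}.
\]
A vertex $i$ is a path of length $0$, with $J(i)=K_i$. We use the following facts about this coding \cite[\S4]{Tum}.
\begin{itemize}
\item The map $p\mapsto J(p)$ is a bijection from the paths of length $k$ ending at $j$ onto the floors of the Rokhlin tower of $T$ over $J^{(k)}_j$. Moreover $J(p)\subset K_{s(p)}$.
\item We have $J(p)=\bigsqcup_{s(e)=t(p)}J(pe)$, and this identifies $K$ homeomorphically with the space of infinite paths.
\end{itemize}
If $N$ is replaced by $nN$, the new edges are the old paths of length $n$.

\subsection{Skew-products}
Let $\phi_i\in G$ be the value of $\phi$ on $K_i$. For a floor $J(p)=T^rJ^{(k)}_j$ put
\[
\Phi(p)=\phi(x)\,\phi(Tx)\cdots\phi(T^{r-1}x),\qquad x\in J^{(k)}_j.
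\]
This does not depend on $x$. Let $\phi^{(k)}_j$ be the same product with $r$ equal to the height of the tower. The first return map of $T_\phi$ to $J^{(k)}\times G$ is the skew-product over $T_k$ with cocycle $\phi^{(k)}$.

\begin{defn}\label{def:periodic}
The skew-product $T_\phi$ is of \textbf{periodic type} if, for some $N$ as above, there is $c\in G$ with $\phi^{(1)}_j=c\,\phi_j\,c^{-1}$ for all $j$.
\end{defn}

For abelian $G$ this is the definition in \cite{Tum}. By induction $\phi^{(k)}_j=c^k\phi_jc^{-k}$. We are free to multiply $c$ by a central element.

\section{Symbolic renormalisation}\label{sec:symb}

From now on $T_\phi$ is of periodic type.

\subsection{The labelled graph}
Define
\[
f(e)=\Phi(e)^{-1}c,\qquad f(e_1,\dots,e_k)=f(e_1)\cdots f(e_k).
\]

\begin{lemma}\label{lem:labels}
If $|p|=k$, then $f(p)=\Phi(p)^{-1}c^k$. Hence $J(p)\times\{a\}$ is a floor of the tower of $T_\phi$ with base $J^{(k)}_{t(p)}\times\{af(p)c^{-k}\}$.
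\end{lemma}
\begin{proof}
To reach $J(p)$ from the base we apply $T_{n-1}^{l_n}$ for $n=k,k-1,\dots,1$, in this order. The stage with index $n$ multiplies the $G$-coordinate on the right by $c^{n-1}\Phi(e_n)c^{1-n}$. Therefore
\[
\Phi(p)^{-1}=\Phi(e_1)^{-1}c\,\Phi(e_2)^{-1}c\cdots c\,\Phi(e_k)^{-1}c^{1-k}=f(p)c^{-k}.
\]
Finally, if $J(p)=T^rJ^{(k)}_{t(p)}$, then $T_\phi^r$ maps $J^{(k)}_{t(p)}\times\{b\}$ onto $J(p)\times\{b\Phi(p)\}$.
\end{proof}

Make $V=\{1,\dots,d\}\times G$ into a directed graph, with an edge from $(s(e),a)$ to $(t(e),af(e))$ for every $e$ and $a$. The operator $M$ of \eqref{eqn:M} is its adjacency operator. The action $g(i,a)=(i,ga)$ preserves the graph.

\subsection{Transitivity}

\begin{defn}\label{def:transitive}
The skew-product $T_\phi$ is \textbf{transitive} if, for some choice of $N$ and $c$, the quotient graph $Z(G)\backslash V$ is strongly connected.
\end{defn}

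Let $o$ be the vertex with $0\in K_o$, and put $\Phi_n=\phi(0)\phi(T0)\cdots\phi(T^{n-1}0)$. Consider the monoid
\[
\Lambda=\{(f(p),|p|): s(p)=t(p)=o\}\subset G\times\Z.
\]
The next proof uses the observation from \cite[\S6]{Tum} that all high towers begin in the same way.

\begin{lemma}\label{lem:generate}
The monoid $\Lambda$ generates $G\times\Z$ as a group. The skew-product is transitive in each of the following cases:
\begin{enumerate}[(i)]
\item $G/Z(G)$ is a torsion group;
\item $c=1$ and the products $\Phi_n$ take every value in $G/Z(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define $i(n)$ by $T^n0\in K_{i(n)}$, and fix $n_0$. For $k$ large, all towers over $J^{(k)}$ have more than $n_0$ floors, and $T^nJ^{(k)}\subset K_{i(n)}$ for $n\le n_0$. By Lemma \ref{lem:labels}, floor $n$ of the tower over $J^{(k)}_j$ then corresponds to a path from $i(n)$ to $j$ with label $\Phi_n^{-1}c^k$. Follow floor $0$ of tower $i(n)$ by floor $n$ of tower $o$. This gives
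\begin{equation}\label{eqn:xn}
x_n=(c^k\Phi_n^{-1}c^k,\,2k)\in\Lambda,\qquad 0\le n\le n_0.
\end{equation}
We have $x_nx_{n+1}^{-1}=(c^k\phi_{i(n)}c^{-k},0)$. By minimality we may choose $n_0$ so that $i(0),\dots,i(n_0-1)$ include every vertex. So the group generated by $\Lambda$ contains $G\times\{0\}$. It is all of $G\times\Z$, because there is an edge from $o$ to $o$.

Any two of the vertices $1,\dots,d$ are joined by an edge. Hence $Z(G)\backslash V$ is strongly connected exactly when $\Lambda$ projects onto $G/Z(G)$. This holds in case (i), since a submonoid of a torsion group is a subgroup. It holds in case (ii) by \eqref{eqn:xn}, since $n_0$ is arbitrary.
\end{proof}

Let $S=\{1,\phi_1^{\pm1},\dots,\phi_d^{\pm1}\}$, and write $|g|$ for word length with respect to $S$.

\begin{prop}\label{prop:normalise}
If $T_\phi$ is transitive, then $N$ and $c$ can be chosen so that
\begin{equation}\label{eqn:normalised}
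\text{for all $i,j$ and all $g\in S$ there is an edge from $i$ to $j$ with label $g$.}
\end{equation}
\end{prop}
\begin{proof}
Start with $N$ and $c$ as in Definition \ref{def:transitive}. Let $\Lambda_0=\Lambda\cap(Z(G)\times\Z)$, a central submonoid of $G\times\Z$. Since $\Lambda$ projects onto $G/Z(G)$, for each $x\in\Lambda$ there is $x^*\in\Lambda$ with $xx^*\in\Lambda_0$. Then $x^{-1}=x^*(xx^*)^{-1}$. So the monoid $\Lambda\Lambda_0^{-1}$ contains both $\Lambda$ and $\Lambda^{-1}$, and by Lemma \ref{lem:generate} it equals $G\times\Z$. Taking a common denominator, we see that for every finite set $X\subset G\times\Z$ there is $(z,n)\in\Lambda_0$ with $X\cdot(z,n)\subset\Lambda$.

Choose edges $\alpha_i$ from $i$ to $o$ and $\beta_j$ from $o$ to $j$. Apply the above to
\[
X=\big\{\big(f(\alpha_i)^{-1}g\,f(\beta_j)^{-1},\,-2\big): 1\le i,j\le d,\ g\in S\big\}.
\]
Put $\alpha_i$ before and $\beta_j$ after the resulting closed paths. For all $i,j,g$ we get a path of length $n$ from $i$ to $j$ with label $gz$. Now replace $N$ by $nN$ and $c$ by $c^nz^{-1}$. By Lemma \ref{lem:labels}, the new label of a path $p$ of length $n$ is $f(p)z^{-1}$.
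\end{proof}

In the rest of Sections \ref{sec:symb}--\ref{sec:converse} we assume \eqref{eqn:normalised}. Then $V$ is strongly connected and every vertex of $V$ carries a loop. The directed distance in $V$ satisfies
\begin{equation}\label{eqn:dist}
\dist\big((i,a),(j,ag)\big)\le\max(1,|g|).
\end{equation}

\subsection{Invariant measures}
Let $\mathcal H$ be the cone of sequences $(h_k)_{k\ge0}$ of functions $h_k:V\to[0,\infty)$ with $h_k=Mh_{k+1}$ for all $k$.

\begin{prop}\label{prop:measures}
The formula
\begin{equation}\label{eqn:measure}
\mu\big(J(p)\times\{a\}\big)=h_{|p|}\big(t(p),\,af(p)\big)
\end{equation}
defines a linear order isomorphism between $\mathcal H$ and the cone of invariant Radon measures of $T_\phi$. None of these measures has an atom.
\end{prop}
\begin{proof}
Given an invariant Radon measure $\mu$, put $h_k(j,a)=\mu(J^{(k)}_j\times\{ac^{-k}\})$. All floors of a tower have the same mass, so \eqref{eqn:measure} follows from Lemma \ref{lem:labels}. The partition $J(p)=\bigsqcup_e J(pe)$ gives $h_k=Mh_{k+1}$.

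Conversely, let $(h_k)\in\mathcal H$. The masses \eqref{eqn:measure} are consistent under refinement, so they define a unique Radon measure $\mu$.

We show that $\mu$ has no atoms. Fix $a\in G$ and a point $x\in K$, coded by $(e_1,e_2,\dots)$. Let $p_k=(e_1,\dots,e_k)$, $v_0=(s(e_1),a)$ and $v_k=(t(p_k),af(p_k))$. By \eqref{eqn:normalised} and $d\ge2$, at each vertex there are two closed paths of length two with trivial label and different first edges. For $0\le n<k$, insert one of them into $p_k$ just before $e_{n+1}$, choosing one whose first edge is not $e_{n+1}$. The new path first differs from $p_k$ at position $n+1$. We thus obtain $k$ distinct paths of length $k+2$ from $v_0$ to $v_k$ in $V$. Hence
\[
k\,\mu\big(J(p_k)\times\{a\}\big)=k\,h_k(v_k)\le(M^{k+2}h_k)(v_0)=(M^2h_0)(v_0).
\]
Letting $k\to\infty$ gives $\mu(\{(x,a)\})=0$.

Next we check invariance. Suppose that $J(p)$ is not a top floor. Then $T_\phi$ maps $J(p)\times\{a\}$ onto the next floor of the same tower, which has the same mass by Lemma \ref{lem:labels}. No floor of higher level inside $J(p)$ is a top floor, so $\mu(T_\phi E)=\mu(E)$ for all Borel sets $E\subset J(p)\times\{a\}$. Since $\bigcap_kJ^{(k)}=\{0\}$, the only point lying in a top floor at every level is $T^{-1}0$. The set $\{T^{-1}0\}\times G$ and its image are countable, hence null. So $\mu$ is invariant.

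Linearity and preservation of order are clear from \eqref{eqn:measure}.
\end{proof}

The interval $[0,1)$ embeds equivariantly in $K$ with countable complement. As there are no atoms, our theorems therefore also describe the measures on $[0,1)\times G$ that are invariant under $F_\phi$ and finite on each $[0,1)\times\{a\}$.

\section{Ergodic measures and eigenfunctions}\label{sec:eigen}

\subsection{Positive eigenfunctions}
If $h\ge0$ is non-zero and $Mh\le\lambda h$, then $\lambda\ge1$ because of the loops, and $h(w)\le\lambda h(v)$ along each edge $v\to w$. This gives the Harnack inequality
\begin{equation}\label{eqn:harnack}
h(w)\le\lambda^{\dist(v,w)}h(v)\qquad(v,w\in V).
\end{equation}
In particular $h>0$ everywhere. Since each vertex has other edges besides its loop, $\lambda>1$.

Put $v_*=(o,1)$, and let $E_\lambda$ be the set of positive solutions of $Mh=\lambda h$ with $h(v_*)=1$. By \eqref{eqn:harnack}, $E_\lambda$ is a compact metrisable convex set for pointwise convergence. Its extreme points are its minimal elements. By Choquet's theorem, every $h\in E_\lambda$ is the barycentre of a probability measure on the minimal elements of $E_\lambda$.

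The following construction is standard (compare \cite{Pruitt}).

\begin{lemma}\label{lem:existence}
Let $H\le G$ have infinite index, and let $M_H$ be the adjacency operator of $H\backslash V$. Put $\rho_H=\limsup_nM_H^n(v,v)^{1/n}$. For every $\lambda\ge\rho_H$ the set $E_\lambda$ contains an $H$-invariant function.
\end{lemma}
\begin{proof}
The graph $H\backslash V$ is infinite and strongly connected, with bounded degree. So $\rho_H$ is finite and independent of $v$. For $\lambda>\rho_H$ and $y\in H\backslash V$, the function $u_y(v)=\sum_{n\ge0}\lambda^{-n}M_H^n(v,y)$ is finite and positive. It satisfies $M_Hu_y\le\lambda u_y$, with equality away from $y$.

Lift $u_y$ to $V$, divide by its value at $v_*$, and let $y$ leave every finite set. By \eqref{eqn:harnack} a subsequence converges, and the limit is an $H$-invariant element of $E_\lambda$. For $\lambda=\rho_H$, take a further limit as $\lambda\downarrow\rho_H$.
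\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
If $Mh=\lambda h$, then $(\lambda^{-k}h)\in\mathcal H$. So $\mu_h$ is a non-atomic invariant Radon measure by Proposition \ref{prop:measures}, and it determines $h$.

A non-zero invariant Radon measure $\mu$ is ergodic if and only if every invariant measure $\mu'\le\mu$ is a multiple of $\mu$. Indeed, $d\mu'/d\mu$ is an invariant function, and the restriction of $\mu$ to an invariant set is an invariant measure. Thus the ergodic measures correspond to the extremal elements of $\mathcal H$.

Let $(h_k)$ be extremal. The shifted sequence $(h_{k+1})$ also lies in $\mathcal H$. Each vertex has a loop, so $h_{k+1}\le Mh_{k+1}=h_k$. By extremality $h_{k+1}=\theta h_k$ for a constant $\theta$ independent of $k$. We have $\theta>0$, since $h_0=Mh_1$ and the sequence is non-zero. With $\lambda=1/\theta$ we get $Mh_0=\lambda h_0$ and $h_k=\lambda^{-k}h_0$. If $0\le u\le h_0$ and $Mu=\lambda u$, then $(\lambda^{-k}u)$ is an element of $\mathcal H$ below $(h_k)$. Hence $h_0$ is minimal.

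Conversely, let $h$ be minimal with eigenvalue $\lambda$, and let $(u_k)\in\mathcal H$ satisfy $u_k\le\lambda^{-k}h$. Consider the Markov operator
\begin{equation}\label{eqn:doob}
Pw=\frac{M(hw)}{\lambda h}.
\end{equation}
The functions $w_k=\lambda^ku_k/h$ take values in $[0,1]$ and satisfy $w_k=Pw_{k+1}$. Because of the loops, $P=\lambda^{-1}I+(1-\lambda^{-1})P'$ for a Markov operator $P'$. Expanding the powers of $P$ gives
\[
\|P^{n+1}-P^n\|_{\ell^\infty\to\ell^\infty}\le\sum_j|b_{n+1}(j)-b_n(j)|\longrightarrow0,
\]
where $b_n$ is the binomial distribution with parameters $n$ and $1-\lambda^{-1}$. Since $w_k-w_{k+1}=(P^{n+1}-P^n)w_{k+n+1}$ for all $n$, we get $w_k=w_{k+1}$. So $u_k=\lambda^{-k}u_0$ and $Mu_0=\lambda u_0$. By minimality $u_0$ is a multiple of $h$. Hence $\mu_h$ is ergodic.

Finally, if $E_\lambda\ne\emptyset$, then $M^n(v,v)\le\lambda^n$ for all $n$, so $\lambda\ge\rho$. If $G$ is infinite and $\lambda\ge\rho$, then $E_\lambda\neq\emptyset$ by Lemma \ref{lem:existence} with $H=\{1\}$, and so $E_\lambda$ has an extreme point.
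\end{proof}

\begin{cor}\label{cor:hyperbolic}
If $G$ is a non-elementary hyperbolic group, then for each $\lambda>\rho$ the ergodic measures with eigenvalue $\lambda$ are, up to scale, in bijection with $\partial G$.
\end{cor}
\begin{proof}
We use Ancona's theorem \cite{Ancona}, \cite[Theorem 27.1]{Woess}. It states that for a uniformly irreducible Markov chain of bounded range and spectral radius less than $1$ on a hyperbolic graph of bounded degree, the normalised minimal harmonic functions are in bijection with the Gromov boundary.

Choose $h\in E_\lambda$ and define $P$ by \eqref{eqn:doob}. The graph $V$ is quasi-isometric to $G$. The chain $P$ is uniformly irreducible by \eqref{eqn:dist} and \eqref{eqn:harnack}, and its spectral radius is $\rho/\lambda<1$. Multiplication by $h$ takes its minimal harmonic functions to the minimal $\lambda$-eigenfunctions of $M$.
\end{proof}

\section{Nilpotent groups}\label{sec:nilpotent}

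Let $G_0\le G$ have finite index. For $\psi\in\Hom(G_0,\R)$, call a function $h$ on $V$ \textbf{$\psi$-multiplicative} if $h(gv)=e^{\psi(g)}h(v)$ for all $g\in G_0$ and $v\in V$. By \eqref{eqn:measure}, a measure satisfies \eqref{eqn:maharam} exactly when all its functions $h_k$ are $\psi$-multiplicative. The first lemma holds for any group $G$.

\begin{lemma}\label{lem:PF}
For each $\psi\in\Hom(G_0,\R)$ there is a unique positive $\psi$-multiplicative eigenfunction $h_\psi$ with $h_\psi(v_*)=1$. The Maharam measures for $(G_0,\psi)$ are the multiples of $\mu_\psi:=\mu_{h_\psi}$.
\end{lemma}
\begin{proof}
A $\psi$-multiplicative function is determined by its values on representatives of the finite set $G_0\backslash V$. On these functions $M$ acts by a non-negative matrix $M(\psi)$. This matrix is irreducible with positive diagonal, hence primitive. Let $\lambda(\psi)$ be its Perron--Frobenius eigenvalue and $h_\psi$ the corresponding normalised eigenfunction.

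Suppose $(h_k)\in\mathcal H$ consists of $\psi$-multiplicative functions. Then each $h_k$ lies in the image of the non-negative cone under every power of $M(\psi)$. The intersection of these images is the ray through $h_\psi$. So $(h_k)$ is a multiple of $(\lambda(\psi)^{-k}h_\psi)$.
\end{proof}

The next lemma is Margulis' argument \cite{Margulis}, written for the graph $V$.

\begin{lemma}\label{lem:margulis}
If $G_0$ is finite-by-nilpotent, then every minimal positive eigenfunction $h$ is $\psi$-multiplicative for some $\psi\in\Hom(G_0,\R)$.
\end{lemma}
\begin{proof}
Let $Mh=\lambda h$. We begin with a claim. Suppose that $h$ is invariant under a normal subgroup $Y$ of $G_0$, and that $g\in G_0$ has finitely many conjugates in $G_0/Y$. Then $h\circ g=r(g)h$ for a constant $r(g)>0$.

To see this, write a given vertex as $yv$, with $y\in G_0$ and $v$ in a fixed finite set. Then $gy\in Yyg'$, where $g'$ lies in a fixed finite set. By \eqref{eqn:harnack},
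\[
h(gyv)=h(yg'v)\le\lambda^{\dist(v,g'v)}h(yv).
\]
So $h\circ g\le Ch$ for some constant $C$. Since $h\circ g$ is also a $\lambda$-eigenfunction, the claim follows from minimality.

Let $G_0=\gamma_1\ge\gamma_2\ge\cdots$ be the lower central series. Some term $\gamma_n$ is finite. By the claim with $Y=\{1\}$, this term acts on $h$ through a homomorphism to $\R_{>0}$, which must be trivial. So $h$ is $\gamma_n$-invariant.

Now suppose that $h$ is $\gamma_{k+1}$-invariant. By the claim, $\gamma_k$ acts on $h$ through a homomorphism $r:\gamma_k\to\R_{>0}$. If $k=1$ we are done. If $k\ge2$, let $x\in G_0$ and $y\in\gamma_{k-1}$. For $m\geq1$ the commutator $[x^m,y^m]$ equals $[x,y]^{m^2}$ modulo $\gamma_{k+1}$, and its word length is $O(m)$. By \eqref{eqn:dist} and \eqref{eqn:harnack},
\[
m^2\,\big|\log r([x,y])\big|=\left|\log\frac{h([x^m,y^m]v_*)}{h(v_*)}\right|=O(m).
\]
Hence $r([x,y])=1$. These commutators generate $\gamma_k$, so $h$ is $\gamma_k$-invariant. Descending induction on $k$ completes the proof.
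\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilpotent}]
Part (I) follows from Lemma \ref{lem:PF} and Proposition \ref{prop:measures}. Part (III) follows from Theorem \ref{thm:main} and Lemma \ref{lem:margulis}.

For (II), write $h_\psi=\int h\,dm(h)$, where $m$ is a probability measure on the minimal elements of $E_{\lambda(\psi)}$. For $g\in G_0$, Lemma \ref{lem:margulis} gives $h(g^2v_*)=h(gv_*)^2$ for such $h$. Therefore
\[
\int h(gv_*)\,dm=e^{\psi(g)},\qquad \int h(gv_*)^2\,dm=e^{2\psi(g)}.
\]
So $h(gv_*)=e^{\psi(g)}$ for $m$-almost every $h$. As $G_0$ is countable, almost every $h$ is $\psi$-multiplicative, and hence equal to $h_\psi$. Thus $h_\psi$ is minimal, and $\mu_\psi$ is ergodic by Theorem \ref{thm:main}.
\end{proof}

\section{The converse}\label{sec:converse}

\subsection{Groups of exponential growth}

\begin{prop}\label{prop:growth}
If every ergodic measure is virtually Maharam, then $G$ has subexponential growth.
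\end{prop}
\begin{proof}
\emph{Step 1: an eigenvalue with only one positive eigenfunction.} On $\Hom(G,\R)$ the function $\lambda(\psi)$ is continuous. By \eqref{eqn:normalised} it is at least $\max_{g\in S}e^{\psi(g)}$, so it is proper. Let $\lambda_0$ be its minimum, attained at $\psi_0$, and put $h^0=h_{\psi_0}$. We show that $E_{\lambda_0}=\{h^0\}$.

Let $h\in E_{\lambda_0}$ be minimal. By hypothesis $h$ is multiplicative for some subgroup $G_1$ of finite index. Write $G=\bigsqcup_{\alpha=1}^nG_1y_\alpha$ with $y_1=1$, and put
\[
u=\Big(h^0\prod_{\alpha=1}^n h\circ y_\alpha\Big)^{1/(n+1)}.
\]
Composition with any $g\in G$ permutes the functions $h\circ y_\alpha$ up to constant factors. So $u$ is $\psi$-multiplicative for some $\psi\in\Hom(G,\R)$.

H\"older's inequality gives $Mu\le\lambda_0u$. If this were strict at some vertex, the Perron--Frobenius theorem would give $\lambda(\psi)<\lambda_0$, which is impossible. So equality holds in H\"older's inequality at every vertex $v$. This means that $h/h^0$ is constant on the set of out-neighbours of $v$, a set which contains $v$ itself. As $V$ is connected, $h=h^0$. By Choquet's theorem $E_{\lambda_0}=\{h^0\}$.

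\emph{Step 2: counting exit points.} Here we follow Amir and Kozma \cite{AK}. Let $P$ be the Markov operator \eqref{eqn:doob} built from $h^0$. It is $G$-invariant, so its non-zero transition probabilities are at least some $\kappa>0$. By Step 1 its non-negative harmonic functions are constant. Write $B(v,r)=\{w:\dist(v,w)\le r\}$.

Fix $\delta>0$. We claim that there is $r_0$ with the following property: if $u\ge0$ is $P$-harmonic at every point of $B(v,r_0)$, then
\begin{equation}\label{eqn:gradient}
u(w)\le(1+\delta)u(v)\qquad\text{for each edge }v\to w.
\end{equation}
Suppose not. There are finitely many $G$-orbits of edges, so \eqref{eqn:gradient} fails on one fixed edge $v\to w$ for functions $u_r\ge0$ harmonic on $B(v,r)$, with $r\to\infty$. Since $u_r(v)\ge\kappa u_r(w)>0$, we may normalise so that $u_r(v)=1$. Then $u_r(x)\le\kappa^{-\dist(v,x)}$ for $x\in B(v,r)$. A subsequence converges to a non-constant non-negative harmonic function, which is a contradiction.

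Let $r>r_0$ and $\dist(v_*,y)=r+1$. Let $u_y(x)$ be the probability that the chain started at $x$ is at $y$ at the first time it is outside $B(v_*,r)$. Then $u_y$ is harmonic on $B(v_*,r)$ and $u_y(y)=1$. Take a directed path $v_*=x_0\to\dots\to x_{r+1}=y$. For $n\le r-r_0$ we have $B(x_n,r_0)\subset B(v_*,r)$, so \eqref{eqn:gradient} applies to $x_n\to x_{n+1}$. On the other $r_0$ edges we use $u_y(x_n)\ge\kappa u_y(x_{n+1})$. This gives
\[
u_y(v_*)\ge\kappa^{r_0}(1+\delta)^{-r-1}.
\]
Since $\sum_yu_y(v_*)\le1$, there are at most $\kappa^{-r_0}(1+\delta)^{r+1}$ such vertices $y$. As $\delta$ was arbitrary, $|B(v_*,r)|$ grows subexponentially. By \eqref{eqn:dist}, so do the balls of $G$.
\end{proof}

\subsection{An obstruction from subgroups}
The next criterion makes no reference to growth.

\begin{prop}\label{prop:subgroup}
Suppose that $G$ has a subgroup $H$ of infinite index such that no non-zero homomorphism $G\to\R$ vanishes on $H$. Then for every sufficiently large $\lambda$ there is an ergodic measure with eigenvalue $\lambda$ which is not Maharam.
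\end{prop}
\begin{proof}
Let $\lambda>\max(\rho_H,\lambda(0))$, where $0$ denotes the zero element of $\Hom(G,\R)$. By Lemma \ref{lem:existence} there is an $H$-invariant $h\in E_\lambda$. Suppose that all ergodic measures with eigenvalue $\lambda$ are Maharam. By Theorem \ref{thm:main} and Choquet's theorem, $h=\int h_\psi\,dm(\psi)$ for a probability measure $m$ on $\{\psi\in\Hom(G,\R):\lambda(\psi)=\lambda\}$. For $g\in H$,
\[
2=h(gv_*)+h(g^{-1}v_*)=\int2\cosh\psi(g)\,dm(\psi).
\]
So almost every $\psi$ vanishes on $H$, and is therefore zero. This gives $\lambda=\lambda(0)$, a contradiction.
\end{proof}

\subsection{Virtually nilpotent groups}

\begin{prop}\label{prop:virtual}
If $G$ is virtually nilpotent and every ergodic measure is Maharam, then $G$ is finite-by-nilpotent.
\end{prop}
\begin{proof}
Choose a torsion-free nilpotent normal subgroup $G_0$ of finite index, with lower central series $(\gamma_k)$. For each $\psi\in\Hom(G_0,\R)$, the measure $\mu_\psi$ is ergodic by Theorem \ref{thm:nilpotent}. It is therefore Maharam, so $\psi$ extends to $G$. Hence $G$ acts trivially by conjugation on $(\gamma_1/\gamma_2)\otimes\Q$. It then acts trivially on each $(\gamma_k/\gamma_{k+1})\otimes\Q$, which is a quotient of a tensor power of that space.

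Let $Y_k$ be the preimage in $G_0$ of the torsion subgroup of $G_0/\gamma_k$. These subgroups are normal in $G$ and descend from $Y_1=G_0$ to the trivial group. The quotient $Y_k/Y_{k+1}$ is torsion-free nilpotent. The image of $\gamma_k$ in it has finite index and is $\gamma_k/\gamma_{k+1}$ modulo torsion, so $G$ fixes this image pointwise. Roots are unique in a torsion-free nilpotent group, so $G$ acts trivially on $Y_k/Y_{k+1}$.

It follows that $G_0$ lies in some term $Z_n(G)$ of the upper central series of $G$. Baer's theorem \cite[14.5.1]{Robinson} states that if $Z_n(G)$ has finite index, then the $(n+1)$-th term of the lower central series of $G$ is finite. So $G$ is finite-by-nilpotent.
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}
\begin{proof}
The ``if'' parts of (a) and (b) follow from Theorem \ref{thm:nilpotent}.

Suppose that $G$ is not of intermediate growth and that every ergodic measure is virtually Maharam. By Proposition \ref{prop:growth}, $G$ has polynomial growth, so it is virtually nilpotent by Gromov's theorem \cite{Gromov}. This proves (b). Together with Proposition \ref{prop:virtual} it proves (a).

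Now let $G$ have intermediate growth. Then $G$ is not finite-by-nilpotent, and we must find an ergodic measure that is not Maharam. We apply Proposition \ref{prop:subgroup}. If $G$ has an infinite quotient with finite abelianisation, let $H$ be the kernel of the quotient map. This includes the case $b_1(G)=0$. If $b_1(G)=1$, let $H$ be generated by an element of infinite order in the abelianisation. It has infinite index because $G$ is not virtually cyclic.
\end{proof}

\appendix
\section{Transitive skew-products for every group}\label{app:examples}

The construction is a square-tiled version of Thurston's, written in terms of words.

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Consider exchanges of two intervals, labelled $A$ and $B$ from left to right. The two Rauzy--Veech moves replace the pair of return words $(u,w)$ by $(u,uw)$ and by $(uw,w)$. Let $R$ be the irrational rotation of $[0,1)$ that is periodic under three moves of the first kind followed by three of the second. After one period it is induced on an interval $[0,\beta)$, with return words
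\[
\Theta(A)=A(A^3B)^3,\qquad\Theta(B)=A^3B.
\]
So the itinerary of $\beta x$ is the image of the itinerary of $x$ under the substitution $\Theta$. The visits of $\beta x$ to $[0,\beta)$ occur exactly at the ends of the blocks $\Theta(A)$ and $\Theta(B)$.

Let $\Gamma=\langle A,B\mid A^3=B^3=1\rangle$. The substitution $\Theta$ does not change the value of a word in $\Gamma$. The group $\Gamma$ has free subgroups of finite index and arbitrarily large rank. So we may choose a subgroup $\Gamma_0$ of finite index and a surjection $\chi:\Gamma_0\to G$.

Suspend $R$ to a torus with one marked point. The action of $A$ and $B$ on $\Gamma_0\backslash\Gamma$ defines a connected finite cover $X$ of the torus, branched at most over that point. Mark all its preimages. The vertical flow on $X$ has no saddle connections, so it is minimal. Let $F$ be its first return map to the lift of $[0,1)$ indexed by the coset $\Gamma_0$. Then $F$ is an IET satisfying Keane's condition.

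Explicitly, let $W(x)$ be the shortest non-empty initial word of the $R$-itinerary of $x$ whose value lies in $\Gamma_0$. Then $F(x)=R^{|W(x)|}x$, and $W$ is constant on the exchanged intervals. Put $\phi(x)=\chi(W(x))$.

\emph{Periodicity.} Since $\Theta$ preserves values in $\Gamma$, the first return of $\beta x$ to $[0,\beta)$ under $F$ occurs after the word $\Theta(W(x))$. The return point is $\beta F(x)$, and the product of $\phi$ along the way is $\chi(\Theta(W(x)))=\phi(x)$. So the first return map of $F_\phi$ to $[0,\beta)\times G$ is a rescaled copy of $F_\phi$.

On the torus, the point $\beta$ is joined to the marked point by a vertical segment that does not cross $(0,\beta)$. The same is therefore true on $X$. By Rauzy's characterisation of admissible intervals \cite{Rauzy} (see also \cite{DP}), every initial interval with this property occurs in the Rauzy--Veech induction of $F$. So the skew-product is of periodic type with $c=1$.

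\emph{Transitivity.} The $R$-itinerary of $0$ is fixed by $\Theta$ and begins with $A$. Let $U\subset\Gamma$ be the set of values of its initial words $u$ that are followed by the letter $A$. Then $1\in U$. If $uA$ is an initial word, so is $\Theta(u)\Theta(A)$, and $\Theta(A)$ begins with $AAAABA$. Hence $U$ is closed under right multiplication by $A$ and by $A^4B=AB$. These two elements generate $\Gamma$ as a monoid, so $U=\Gamma$.

The products $\Phi_n$ along the $F$-orbit of $0$ are the images under $\chi$ of the initial words with value in $\Gamma_0$. They therefore take every value in $G$. In particular the values of $\phi$ generate $G$, and the skew-product is transitive by Lemma \ref{lem:generate}(ii).
\end{proof}

\end{document}
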